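\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Testing the Independent Set Property in Hypergraphs\\ without Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigorescu, Nasa and Seth (2026) used a hypergraph container algorithm to show that $\widetilde O\big(\frac{q\rho^{2q-3}}{\varepsilon^2(q-2)!^2}\big)$ sampled vertices suffice to test whether a $q$-uniform hypergraph has an independent set of size $\rho n$. We give a short proof of their theorem, with the stronger bound $O\big(\frac{q\rho^{2q-2}\ln(3/\rho)}{\varepsilon^2(q-1)!^2}\big)$. Given an independent set in the sample, we choose the set of $\rho n$ vertices that minimizes an explicit polynomial. Exchanging two vertices bounds the density of this set by a sampling error, which a standard symmetrization argument controls. An appendix, not needed for this proof, uses the same exchange lemma to obtain the optimal dependence on $\rho$ up to logarithmic factors.
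\end{abstract}

\section{Introduction}

How many vertices of a dense hypergraph must one see to tell whether it has a large independent set? Let $H=(V,E)$ be a $q$-uniform hypergraph on $n$ vertices, where $q\ge2$, and let $0<\rho\le1$ be such that $\rho n$ is an integer. The \emph{$\rho$-independent set property} asks that some set of $\rho n$ vertices span no edge. We call $H$ \emph{$\varepsilon$-far} from the property if every such set spans at least $\varepsilon n^q$ edges.

An \emph{$\varepsilon$-tester} sees only the subhypergraph induced by a random sample of vertices. For some absolute constants $p_1>p_2$, it must accept with probability at least $p_1$ if $H$ has the property, and at most $p_2$ if $H$ is $\varepsilon$-far.\footnote{We obtain $1/4$ and $1/8$. A constant number of repetitions turns these into $2/3$ and $1/3$.} The \emph{sample complexity} is the least sample size for which a tester exists.

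For graphs, the first bound was $\widetilde O(\rho/\varepsilon^4)$, due to Goldreich, Goldwasser and Ron \cite{GGR}. It was lowered to $\widetilde O(\rho^4/\varepsilon^3)$ by Feige, Langberg and Schechtman \cite{FLS}, and to the nearly optimal $\widetilde O(\rho^3/\varepsilon^2)$ by Blais and Seth \cite{BS}, who brought the container method to the problem.

For hypergraphs, Langberg \cite{Lan} proved the bound $\widetilde O(2^qq!\rho^{2q}/\varepsilon^3)$. Grigorescu, Nasa and Seth \cite{GNS} recently improved it to
\begin{equation}\label{eq:GNS}
\widetilde O\left(\frac{q\rho^{2q-3}}{\varepsilon^2(q-2)!^2}\right).
\end{equation}
They also sharpened Langberg's lower bound to $\Omega\big(\frac{\rho^{2q-1}}{\varepsilon^2(q-1)!^2}\big)$, and left the correct power of $\rho$ open.

\subsection{Our Results}

Our main contribution is a short proof of the following strengthening of \eqref{eq:GNS}.

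\begin{restatable}{theorem}{mainthm}\label{thm:main}
The $\rho$-independent set property of $q$-uniform hypergraphs can be $\varepsilon$-tested with
$O\Big(\frac{q\rho^{2q-2}\ln(3/\rho)}{\varepsilon^2(q-1)!^2}\Big)$ sampled vertices.
\end{restatable}

All implied constants are absolute. Since $\rho\ln(3/\rho)\le\ln3$, Theorem~\ref{thm:main} gives \eqref{eq:GNS} for all $q,\rho,\varepsilon$, with no logarithmic factor and with a factor $(q-1)^2$ to spare. The whole proof is in Sections~\ref{sec:exchange} and~\ref{sec:upper}. Beyond textbook inequalities, it quotes only the fact that a binomial variable reaches its mean with constant probability.

Appendix~\ref{app} saves one more factor of $\rho$ at the cost of logarithms, which matches the lower bound up to a factor $O(q\ln^4(1/\varepsilon))$.

\subsection{Overview of Techniques}

The tester accepts when a $\rho$ fraction of its sample is independent. The work lies in showing that this rarely happens when $H$ is $\varepsilon$-far.

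\subsubsection{Overview of the Grigorescu--Nasa--Seth Approach}

Building on \cite{BS,BS2}, the proof in \cite{GNS} runs an algorithm with two nested loops to assign a sequence of fingerprints and containers to each independent set. An induction over the inner loop bounds the degrees in each container. Layers of the containers are then reassembled to prove a trade-off between fingerprint size and container size, and a union bound over fingerprints of every size finishes the proof.

We need none of these steps. Instead we turn an independent set $I$ in the sample directly into a sparse set $B$ of $\rho n$ vertices of $H$.

\subsubsection{First Challenge: Choosing the Sparse Set}

Pass from $I$ to $B$ by changing the $q$ endpoints of a random tuple one at a time. The total change in edge density is $q$ times the difference between the averages of one function $g$ over $B$ and over $I$. For graphs, $g(v)$ is the mean of the normalized degrees of $v$ into $I$ and into $B$. We would like $B$ to consist of the $\rho n$ vertices where $g$ is smallest, but $g$ itself depends on $B$. The key observation is that $g$ is a gradient, so minimizing the corresponding polynomial produces such a set.

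The telescoping sum is familiar from dense model arguments \cite{GT}. Optimizing a reweighted objective for the sake of its local optima is the idea of non-oblivious local search; see \cite{FW}.

\subsubsection{Second Challenge: Bounding the Sampling Error}

It remains to show that the lowest $\rho$ fraction of the values of $g$ is not much lower in the sample than in $V$. Although $g$ depends on the sample, it is an average of indicators of neighborhoods, and taking averages does not increase Rademacher complexity.

This step uses the standard tools of symmetrization and contraction \cite{LT}, with a class of functions that depends on the sample, as in \cite{Fos}. Rudelson and Vershynin \cite{RV} applied symmetrization to subsampling the cut norm. The closest works in method are the very recent ones that determine the optimal sample size, $\Theta(\varepsilon^{-2})$, for Max-Cut and dense Max-CSPs \cite{BK,BW,He}. In particular, He \cite{He} also combines a ghost sample with the contraction principle. We claim no novelty for this combination, and we use no result of these papers. Our problem additionally requires preserving the size of the set and avoiding losses such as $2^q$ or $\rho^{-q}$, and the exchange lemma is designed for that.

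\section{New Exchange Lemma}\label{sec:exchange}

This section is deterministic. We fix notation and then construct the set $B$.

\subsection{Densities and Degree Functions}

We view measures on $V$ as nonnegative vectors and compare them pointwise. Write $\pi(f)=\sum_v\pi(v)f(v)$ and $f_+=\max(f,0)$. Let $\mu$ and $\mu_B$ be the uniform distributions on $V$ and on $B\subseteq V$. For $x_1,\dots,x_q\in\mathbb R^V$, define the symmetric multilinear form
\[
\Lambda(x_1,\dots,x_q)=\sum_{(v_1,\dots,v_q):\ \{v_1,\dots,v_q\}\in E}x_1(v_1)\cdots x_q(v_q).
\]
An exponent denotes a repeated argument, and $\Lambda(x^q)$ is the \emph{density} of $x$. Thus $H$ is $\varepsilon$-far exactly when
\begin{equation}\label{eq:far}
\Lambda(\mu_B^q)\ \ge\ \delta:=\frac{q!\,\varepsilon}{\rho^q}\qquad\text{for every set $B$ of $\rho n$ vertices.}
\end{equation}

For $U=(u_1,\dots,u_{q-1})\in V^{q-1}$, let $a_U(v)$ be $1$ if $\{u_1,\dots,u_{q-1},v\}\in E$ and $0$ otherwise. For a measure $\pi\ge\mu$, let $\cF(\pi)$ be the class of all functions
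\[
h=\theta-\sum_Uw(U)\,a_U,
\]
where $\theta\in[0,1]$ and $w$ is a probability distribution on $V^{q-1}$ satisfying
\begin{equation}\label{eq:w}
w(u_1,\dots,u_{q-1})\le\prod_{i=1}^{q-1}\frac{\pi(u_i)}{\rho}.
\end{equation}
Increasing $\pi$ can only enlarge $\cF(\pi)$.

\subsection{Proof of the Exchange Lemma}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
For every probability distribution $\nu$ on $V$, there are a set $B$ of $\rho n$ vertices and a function $h\in\cF(\mu+\rho\nu)$ such that $h_+$ vanishes outside $B$ and
\[
\Lambda(\mu_B^q)-\Lambda(\nu^q)\le q\Big(\nu(h_+)-\frac{\mu(h_+)}{\rho}\Big).
\]
\end{lemma}

\begin{proof}
Among sets of $\rho n$ vertices, choose $B$ to minimize $P(\mu_B)$, where
\[
P(x)=\sum_{j=1}^q\frac1j\,\Lambda(x^j,\nu^{q-j}).
\]
Let $\partial_v$ denote the derivative in $x(v)$, and let $\mathbf 1_v$ be the point mass at $v$. Put
\[
g(v)=\frac1q\,\partial_vP(\mu_B)=\frac1q\sum_{j=1}^q\Lambda(\mathbf 1_v,\mu_B^{j-1},\nu^{q-j}).
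\]
Then $g=\sum_Uw(U)a_U$, where $w$ is an average of products of copies of $\mu_B$ and $\nu$. As $\mu_B\le\mu/\rho$, this $w$ satisfies \eqref{eq:w} with $\pi=\mu+\rho\nu$. Moreover, by telescoping,
\begin{equation}\label{eq:tel}
q\big(\mu_B(g)-\nu(g)\big)=\sum_{j=1}^q\Big(\Lambda(\mu_B^j,\nu^{q-j})-\Lambda(\mu_B^{j-1},\nu^{q-j+1})\Big)=\Lambda(\mu_B^q)-\Lambda(\nu^q).
\end{equation}

The polynomial $P$ has nonnegative coefficients. It has degree at most one in each variable, because the vertices of an edge are distinct. Hence, if $B'$ is obtained by exchanging $u\in B$ for $v\notin B$,
\[
0\le P(\mu_{B'})-P(\mu_B)=\frac{q\,(g(v)-g(u))}{\rho n}-\frac{\partial_u\partial_vP(\mu_B)}{(\rho n)^2}\le\frac{q\,(g(v)-g(u))}{\rho n}.
\]
So $g(u)\le g(v)$. Set $\theta=\max_{u\in B}g(u)$ and $h=\theta-g$. Then $h\ge0$ on $B$ and $h\le0$ outside $B$, which gives $\mu_B(h)=\mu(h_+)/\rho$. The left side of \eqref{eq:tel} equals $q(\nu(h)-\mu_B(h))$, and $\nu(h)\le\nu(h_+)$.
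\end{proof}

\section{Upper Bound on Sample Complexity}\label{sec:upper}

Let $X=(X_1,\dots,X_s)$ consist of independent uniform vertices,\footnote{A uniform set of $s$ distinct vertices can simulate $X$: draw the pattern of repetitions first, and then fill it with the given vertices in random order. If $n<s$, read all of $H$.} and let $\mu_X=\frac1s\sum_i\mathbf 1_{X_i}$. The sampling error that matters is
\[
\Delta(X)=\sup_{h\in\cF(\mu+\mu_X)}\big(\mu_X(h_+)-\mu(h_+)\big).
\]
Taking $\theta=0$ shows that $\Delta(X)\ge0$. We bound $\Delta$ using a special case of the contraction principle \cite{LT}, whose usual proof we include. Below, $\sigma_1,\dots,\sigma_s$ are independent uniform signs.

\begin{proposition}[Contraction]\label{prop:contr}
If $T\subseteq\mathbb R^s$ is nonempty and bounded, then
\[
\E\sup_{t\in T}\sum_i\sigma_i(t_i)_+\le\E\sup_{t\in T}\sum_i\sigma_it_i.
\]
\end{proposition}

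\begin{proof}
We remove the positive parts one at a time. Fix every sign except $\sigma_i$, and let $A(t)$ be the sum of the other terms in their current form. Twice the expectation over $\sigma_i$ is
\[
\sup_{t,t'\in T}\big(A(t)+A(t')+(t_i)_+-(t_i')_+\big)\le\sup_{t,t'\in T}\big(A(t)+A(t')+|t_i-t_i'|\big).
\]
By symmetry between $t$ and $t'$, the absolute value can be dropped. The result is twice the expectation with $t_i$ in place of $(t_i)_+$.
\end{proof}

\begin{lemma}[Sampling Error]\label{lem:dev}
With $L=\ln(3/\rho)$, we have $\E\,\Delta(X)\le4\sqrt{qL/s}$.
\end{lemma}

\begin{proof}
Let $Y$ be an independent copy of $X$, and let $\pi=\mu+\mu_X+\mu_Y$. Writing $\mu=\E\,\mu_Y$, moving this expectation outside the supremum, and then enlarging the class gives
\[
s\,\E\,\Delta(X)\le\E\sup_{h\in\cF(\pi)}\sum_i\big(h_+(X_i)-h_+(Y_i)\big).
\]
Swapping $X_i$ with $Y_i$ changes neither $\pi$ nor the law of $(X,Y)$, so we may multiply the $i$th term by $\sigma_i$. Separating the $X$ terms from the $Y$ terms and applying Proposition~\ref{prop:contr} for fixed $X,Y$, we get
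\begin{equation}\label{eq:sym}
s\,\E\,\Delta(X)\le2\,\E\sup_{h\in\cF(\pi)}\sum_i\sigma_ih_+(X_i)\le2\,\E\sup_{h\in\cF(\pi)}\sum_i\sigma_ih(X_i).
\end{equation}

Fix $X$ and $Y$, and let $Z_U=-\sum_i\sigma_ia_U(X_i)$. The last supremum is at most $|\sum_i\sigma_i|+M$, where $M=\sup_w\sum_Uw(U)Z_U$ and $w$ ranges over the distributions satisfying \eqref{eq:w}. We have $\E|\sum_i\sigma_i|\le\sqrt s$, and $\E e^{\lambda Z_U}\le(\cosh\lambda)^s\le e^{\lambda^2s/2}$ for $\lambda>0$. Since $\pi$ has total mass $3$, two uses of Jensen's inequality give
\[
e^{\lambda\E M}\le\E\sup_w\sum_Uw(U)e^{\lambda Z_U}\le\sum_U\Big(\prod_{i=1}^{q-1}\frac{\pi(u_i)}\rho\Big)\E e^{\lambda Z_U}\le\Big(\frac3\rho\Big)^{q-1}e^{\lambda^2s/2}.
\]
The choice $\lambda=\sqrt{2(q-1)L/s}$ yields $\E M\le\sqrt{2(q-1)Ls}$. By \eqref{eq:sym} and $L\ge1$,
\[
\E\,\Delta(X)\le\frac{2\big(1+\sqrt{2(q-1)L}\big)}{\sqrt s}\le4\sqrt{qL/s}.\qedhere
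\]
\end{proof}

\mainthm*

\begin{proof}
We may assume $\delta\le1$, since otherwise no hypergraph is $\varepsilon$-far. Take
\[
s=\left\lceil\frac{1024\,q^3L}{\rho^2\delta^2}\right\rceil=\left\lceil\frac{1024\,q\rho^{2q-2}\ln(3/\rho)}{\varepsilon^2(q-1)!^2}\right\rceil.
\]
The tester draws $X$, and accepts if there is $I\subseteq[s]$ with $|I|\ge\rho s$ such that $\{X_i:i\in I\}$ is independent.

Suppose $H$ has an independent set of size $\rho n$. The number of draws that land in it has distribution $\mathrm{Bin}(s,\rho)$. Greenberg and Mohri \cite{GM} proved that $\Pr[\mathrm{Bin}(s,\rho)\ge\rho s]>1/4$ whenever $\rho s>1$. So the tester accepts with probability more than $1/4$.

Suppose now that $H$ is $\varepsilon$-far. For any $I\subseteq[s]$ with $|I|\ge\rho s$, the distribution $\nu_I=\frac1{|I|}\sum_{i\in I}\mathbf 1_{X_i}$ satisfies $\rho\nu_I\le\mu_X$. Lemma~\ref{lem:exchange} and \eqref{eq:far} therefore give
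\begin{equation}\label{eq:key}
\delta\le\Lambda(\nu_I^q)+\frac q\rho\,\Delta(X).
\end{equation}
If the tester accepts, then $\Lambda(\nu_I^q)=0$ for some such $I$, and so $\Delta(X)\ge\rho\delta/q$. By Markov's inequality and Lemma~\ref{lem:dev}, this has probability at most $\frac{4q}{\rho\delta}\sqrt{qL/s}\le\frac18$.
\end{proof}

\appendix

\section{Optimal Dependence on $\rho$}\label{app}

Nothing above depends on this appendix. The proof of Theorem~\ref{thm:main} ignores the fact that $h_+$ is supported on only $\rho n$ vertices. Using it answers the question about $\rho$ from \cite{GNS}, up to logarithmic factors.

\begin{theorem}\label{thm:opt}
The $\rho$-independent set property of $q$-uniform hypergraphs can be $\varepsilon$-tested with $O\Big(\frac{q\rho^{2q-1}\ln^4(1/\varepsilon)}{\varepsilon^2(q-1)!^2}\Big)$ sampled vertices.
\end{theorem}

We first prove a bound that depends on $n$, by chaining with Maurey's empirical method \cite{Pis}. We use Bernstein's inequality \cite[Chapter 2]{BLM} in this form: if $|f|\le b$ and $x>0$, then
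\[
\Pr\Big[\mu_X(f)-\mu(f)>\sqrt{2\mu(f^2)x/s}+bx/(3s)\Big]\le e^{-x}.
\]

\begin{proposition}\label{prop:chain}
Let $n\ge3$, $\ell=\ln n$ and $\rho s\ge8q\ell$. With probability at least $0.99$, for every probability distribution $\nu\le\mu_X/\rho$ there is a set $B$ of $\rho n$ vertices with
\[
\Lambda(\mu_B^q)\le\Lambda(\nu^q)+36\,\ell\,(\log_2s)\sqrt{q^3/(\rho s)}.
\]
\end{proposition}

\begin{proof}
Put $\alpha_j=2\sqrt{\ell/2^j}$ and $x_j=4q2^j\ell$. Let $J$ be the largest integer with $x_J\le\rho s$. Then $1\le J\le\log_2s$ and $\alpha_J\le6\ell\sqrt{q/(\rho s)}$.

Take any distribution $\nu$, with $B$ and $h$ as in Lemma~\ref{lem:exchange}. The function $h$ is a convex combination of the functions $-a_U$ and $1-a_U$. There are at most $n^q$ of these, with values in $[-1,1]$. By Hoeffding's inequality, the average of $2^j$ independent draws from this combination differs from $h$ by more than $\alpha_j$ at a given vertex with probability at most $2/n^2<1/n$. So some such average $h_j$ is within $\alpha_j$ of $h$ everywhere.

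Let $\varphi_j=(h_j-\alpha_j)_+$. Then $\varphi_0=0$ and $0\le h_+-\varphi_j\le2\alpha_j$. Hence $f_j=\varphi_j-\varphi_{j-1}$ vanishes outside $B$, and $|f_j|\le3\alpha_j$. As $\nu$ ranges over all distributions, $f_j$ ranges over a family that does not depend on $X$ and has at most $n^{q(2^j+2^{j-1})}\le e^{x_j/2}$ members. By Bernstein's inequality and a union bound, with probability at least $1-\sum_{j\ge1}e^{-x_j/2}\ge0.99$, all these functions with $1\le j\le J$ satisfy
\[
\mu_X(f_j)-\mu(f_j)\le6\alpha_j\sqrt{\rho x_j/s}=24\,\ell\sqrt{\rho q/s}.
\]
On this event, if $\nu\le\mu_X/\rho$, summing over $j$ gives
\[
\nu(h_+)-\frac{\mu(h_+)}\rho\le2\alpha_J+\frac{\mu_X(\varphi_J)-\mu(\varphi_J)}\rho\le(12+24J)\,\ell\sqrt{q/(\rho s)}.
\]
The claim now follows from Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Again assume $\delta\le1$, and note that $2\le q/(\rho\delta)\le1/\varepsilon$. Run the same tester with $s=\lceil Cq^3\ln^4(1/\varepsilon)/(\rho\delta^2)\rceil$, where $C$ is a large absolute constant. Hypergraphs with the property are accepted as before, so let $H$ be $\varepsilon$-far.

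We first reduce the number of vertices. Draw $N=100s^2$ independent uniform vertices $W_1,\dots,W_N$. Let $H'$ be the hypergraph on $[N]$ in which $\{i_1,\dots,i_q\}$ is an edge when $\{W_{i_1},\dots,W_{i_q}\}\in E$. Apply \eqref{eq:key}, Lemma~\ref{lem:dev} and Markov's inequality to the sample $W$. With probability at least $0.99$, the uniform distribution on every set of $\lceil\rho N\rceil$ vertices of $H'$ has density at least $\delta/2$. Deleting a vertex from such a set changes its density by at most $q/(\rho N)\le\delta/4$. So, with $\rho'=\lfloor\rho N\rfloor/N\in[\rho/2,\rho]$, every set of $\rho'N$ vertices has density at least $\delta/4$.

Fix such an $H'$, and apply Proposition~\ref{prop:chain} to it with parameter $\rho'$. Since $\ln N=O(\ln(C/\varepsilon))$, for large $C$ the hypothesis holds and the error term is less than $\delta/4$. An accepted sample would give a distribution $\nu\le\mu_X/\rho\le\mu_X/\rho'$ of density zero. Hence the tester accepts $H'$ with probability at most $0.01$.

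Finally, $s$ independent uniform indices in $[N]$ are distinct with probability at least $0.99$. Conditioned on this, the corresponding $W_i$ are independent uniform vertices of $H$. If the tester accepts these vertices in $H$, then it accepts the indices in $H'$. Therefore it accepts $H$ with probability at most $0.03$.
\end{proof}

\end{document}
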